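\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Wo}{\overline W^{1,\mathbf p}_{\textnormal{o}}(\Omega)}
\newcommand{\Co}{C^\infty_{\textnormal{o}}}
\newcommand{\IT}{\iint_{\Omega_T}}
\renewcommand{\d}{\,\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of existence]{A short proof of existence for fully nonlinear anisotropic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

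\begin{abstract}
We give a short proof of the theorem of Nastasi, Pe\~na Ayala and Vestberg on bounded solutions to the Cauchy-Dirichlet problem for fully nonlinear anisotropic evolution equations. It uses one elliptic approximation and one passage to the limit, and quotes no result on parabolic equations. The argument also covers porous medium exponents below one, coefficients that are merely continuous in the solution, and less integrable sources. The same tools shorten the proof of the comparison principle and of uniqueness.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the existence theorem of Nastasi, Pe\~na Ayala and Vestberg \cite[Theorem 2.5]{NPV} for the equation
\begin{align}\label{eq:diffusion}
\partial_t u-\sum_{j=1}^N\partial_j\big(a_j(x,t,u)|\partial_j u^{m_j}|^{p_j-2}\partial_j u^{m_j}\big)=f\quad\text{in }\Omega_T:=\Omega\times(0,T).
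\end{align}
The domain $\Omega$ is any bounded open subset of $\R^N$. The exponents satisfy $p_j>1$ and the closeness condition of \cite{NPV},
\begin{align}\label{cond:m}
0<m:=\min_i m_i,\qquad m_j<p_j'm\quad\text{for all }j,
\end{align}
where $p_j'=p_j/(p_j-1)$. Each $a_j$ is measurable in $(x,t)$ and continuous in $u$, and
\begin{align}\label{cond:a}
\Lambda^{-1}\le a_j(x,t,u)\le\Lambda
\end{align}
for some $\Lambda>0$. Let $\bar p$ be the harmonic mean of $p_1,\dots,p_N$. The source and the initial values are required to satisfy
\begin{align}\label{cond:f}
0\le f\in L^r(\Omega_T)\ \text{ for some }r>1+\tfrac N{\bar p},\qquad 0\le u_0\in L^\infty(\Omega),
\end{align}
and the boundary values, in the notation of Section \ref{sec:setting},
\begin{align}\label{cond:g}
\begin{gathered}
g\in L^\infty(\Omega_T)\cap L^{\mathbf p}(0,T;W^{1,\mathbf p}(\Omega)),\qquad\partial_tg\in L^2(\Omega_T),\\
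g\ge\eps_0>0\quad\text{or}\quad g\equiv0.
\end{gathered}
\end{align}
In \cite{NPV} it is assumed in addition that $m\ge1$, that the $a_j$ are Lipschitz in $u$, and that $r>\bar p'(1+N/\bar p)$. The range $m<1$ is left open there.

When all $m_j$ coincide, existence was obtained by Sango \cite{Sa} for the model equation with zero boundary values, and by Vestberg \cite{Ve} under general structure conditions. For distinct $m_j$ and $p_j$, the only earlier proof known to us is that of \cite{NPV}. It solves truncated parabolic problems by means of \cite{Ve} and a preliminary limit in the source term. A comparison principle for these problems gives lower bounds and monotone convergence. Time continuity is taken from the arguments of \cite{Ve}, and two global energy identities then lead to pointwise convergence of the gradients.

We add the term $-\eps\partial_t^2u$ to the truncated equation and remove it together with the truncation. The approximating problem is then elliptic, and its solution has a time derivative in $L^2$, so all estimates follow by direct testing. A single inequality gives both the lower and the upper bound. In the variable $u^m$ the flux has bounded continuous coefficients, and Minty's argument is not disturbed where they vanish. The limit can therefore be identified from an interior energy identity, and the same identity gives the time continuity. We need no parabolic existence theorem, no comparison principle and no pointwise convergence of gradients.

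The individual tools have a long history. Elliptic regularization is developed in Lions \cite[Chapter 3]{Li}, and is often combined with exponential weights in time, as in Akagi-Stefanelli \cite{AkSt}. The chain rule of Lemma \ref{lem:chain} is proved by the convexity argument of Alt-Luckhaus \cite{AlLu}, Lemma \ref{lem:minty} is the device of Minty \cite{Mi}, and the compactness argument is of Aubin-Lions type. From \cite{NPV} we retain two ideas. The first is to lift the data and truncate the coefficients, for which that paper credits B\"ogelein-Dietrich-Vestberg \cite{BoeDiVe} and Sturm \cite{St}. The second is to test with a small power of the solution in Lemma \ref{lem:gradient}. Our contribution is the way these tools are combined.

Section \ref{sec:setting} contains the definitions and statements, Section \ref{sec:prelim} three elementary lemmas, and Section \ref{sec:existence} the existence proof. Section \ref{sec:comparison}, which is not needed for existence, recovers the comparison principle and the uniqueness theorem of \cite{NPV}. There we keep the strategy of B\"ogelein-Strunk \cite{BoeStru} and \cite{NPV}, and shorten it with Lemma \ref{lem:chain}.

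\section{Setting and main results}\label{sec:setting}

Let $W^{1,\mathbf p}(\Omega)$ be the space of $w\in L^1(\Omega)$ with $\partial_jw\in L^{p_j}(\Omega)$ for all $j$, normed by $\norm{w}_1+\sum_j\norm{\partial_jw}_{p_j}$. Let $\Wo$ be the closure of $\Co(\Omega)$ in it. We abbreviate the parabolic spaces of \cite{NPV} as
\begin{align*}
Y&:=L^{\mathbf p}(0,T;W^{1,\mathbf p}(\Omega))=\{w\in L^1(\Omega_T)\,|\,\partial_jw\in L^{p_j}(\Omega_T)\text{ for all }j\},\\
X&:=L^{\mathbf p}(0,T;\Wo)=\{w\in Y\,|\,w(t)\in\Wo\text{ for a.e. }t\},
\end{align*}
with the analogous norm. The subspace $X$ is closed, since a convergent sequence in $Y$ has a subsequence converging in $W^{1,\mathbf p}(\Omega)$ for a.e.\ $t$.

\begin{defin}
Let $u\ge0$ satisfy $u^{m+1},u^{m_j}\in L^1(\Omega_T)$ and $\partial_ju^{m_j}\in L^{p_j}(\Omega_T)$ for all $j$. Its \emph{flux} is the vector field $F^u$ with components
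\[
F^u_j:=a_j(x,t,u)|\partial_ju^{m_j}|^{p_j-2}\partial_ju^{m_j}.
\]
We call $u$ a \emph{weak solution} of \eqref{eq:diffusion} if $\partial_tu=f+\nabla\cdot F^u$ in the sense of distributions. For a \emph{subsolution} we require $\le$, and for a \emph{supersolution} $\ge$.
\end{defin}

\begin{defin}\label{def:CD}
A weak solution $u$ solves the \emph{Cauchy-Dirichlet problem} with data $u_0$ and $g$ if
\[
u\in C([0,T];L^{m+1}(\Omega)),\qquad u(0)=u_0,\qquad u^m-g^m\in X.
\]
\end{defin}

\subsection{Existence}
Our main result contains \cite[Theorem 2.5]{NPV}.

\begin{theo}\label{thm:existence}
Assume \eqref{cond:m}--\eqref{cond:g}. Then the Cauchy-Dirichlet problem has a solution $u\in L^\infty(\Omega_T)$ in the sense of Definition \ref{def:CD}.
\end{theo}

The proof has four steps.
\begin{enumerate}[label=\arabic*.]
\item Solve an elliptic problem in $\Omega_T$ depending on a parameter $\eps$.
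\item Show that its solution satisfies $\eps\le u_\eps\le L$, and bound $\nabla u_\eps^m$.
\item Extract a limit $u$ which has the correct boundary values.
\item Deduce the time continuity and identify the flux from one energy identity.
\end{enumerate}

\subsection{Comparison principle and uniqueness}
The next two statements are \cite[Theorems 2.7 and 2.8]{NPV}. In both we assume that $m\ge1$, and that the $a_j$ satisfy \eqref{cond:a} and are Lipschitz in $u$, uniformly in $(x,t)$.

\begin{theo}\label{thm:comparison}
Let $u$ be a subsolution and $v$ a supersolution, with right-hand sides $f_u,f_v\in L^1(\Omega_T)$. Suppose that $u,v\in C([0,T];L^1(\Omega))$, that $u^m,v^m\in Y$, and that $(u^m-v^m)_+$ and $(\eps_0^m-v^m)_+$ belong to $X$ for some $\eps_0>0$. Then for $0\le t_1<t_2\le T$,
\begin{align*}
\int_\Omega(u-v)_+(t_2)\d x&\le\int_\Omega(u-v)_+(t_1)\d x\\
&\quad+\int_{t_1}^{t_2}\!\!\int_\Omega\chi_{\{v<u\}\cup\{u=v=0\}}\big(f_u\chi_{\{u>0\}}-f_v\big)\d x\d t.
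\end{align*}
In particular, $u\le v$ if $u(0)\le v(0)$ and $0\le f_u\le f_v$.
\end{theo}

\begin{theo}\label{thm:uniqueness}
If $g\ge\eps_0>0$, the solution in Theorem \ref{thm:existence} is unique.
\end{theo}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and classical results}
We write $\Phi_j(s):=|s|^{p_j-2}s$. We omit the arguments $(x,t)$ of the coefficients, and the differentials in integrals over $\Omega$ and $\Omega_T$. Positive constants are denoted by $c$ and $C$. Besides Rellich's theorem and the chain rule for Sobolev functions, we use the following three results.

\begin{enumerate}[(A)]
\item \emph{Brezis' theorem} (\cite{Br}, see \cite[Section II.2]{Sh}). Let $W$ be a separable reflexive Banach space. Let $\mathcal A:W\to W'$ be bounded on bounded sets and coercive, that is, $\langle\mathcal Aw,w\rangle/\norm w\to\infty$ as $\norm w\to\infty$. Suppose that $\mathcal Aw=\chi$ whenever
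\begin{align}\label{typeM}
w_n\wto w,\qquad\mathcal Aw_n\wto\chi,\qquad\limsup_{n\to\infty}\langle\mathcal Aw_n,w_n\rangle\le\langle\chi,w\rangle.
\end{align}
Then $\mathcal A$ is surjective.

\item \emph{Gagliardo's inequality} \cite{Ga}. If $w\in W^{1,1}_{\textnormal o}(\Omega)$, then $\norm w_{N/(N-1)}\le\prod_j\norm{\partial_jw}_1^{1/N}$. For $N=1$ the left-hand side is $\norm w_\infty$.

\item \emph{Stampacchia's lemma} \cite[Chapter II, Lemma B.1]{KiSt}. Let $\phi:[M,\infty)\to[0,\infty)$ be non-increasing, and let $\alpha,\delta>0$. If $\phi(k+h)\le Ch^{-\alpha}\phi(k)^{1+\delta}$ for all $k\ge M$ and $h>0$, then $\phi(M+d)=0$, where $d^\alpha=2^{\alpha(1+\delta)/\delta}C\phi(M)^\delta$.
\end{enumerate}

\subsection{Boundary values and monotonicity}

\begin{lem}\label{lem:X}
\textnormal{(i)} If $w_n\in X$, $w_n\to w$ in $L^1(\Omega_T)$, and each sequence $(\partial_jw_n)_n$ is bounded in $L^{p_j}(\Omega_T)$, then $w\in X$.

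\textnormal{(ii)} If $\varphi\in Y$ and $|\varphi|\le|w|$ for some $w\in X$, then $\varphi\in X$.
\end{lem}

\begin{proof}
In (i) we have $w_n\wto w$ in $Y$, and a closed subspace is weakly closed. For (ii), fix a typical $t$ and let $w_n\in\Co(\Omega)$ tend to $w(t)$ in $W^{1,\mathbf p}(\Omega)$. The functions $\max\{-|w_n|,\min\{\varphi(t),|w_n|\}\}$ have compact support, so they belong to $\Wo$ by mollification. They are bounded in this space and tend to $\varphi(t)$ in $L^1(\Omega)$. As in (i), $\varphi(t)\in\Wo$.
\end{proof}

\begin{lem}\label{lem:minty}
Let $c_j^n\ge0$ be uniformly bounded measurable functions with $c_j^n\to c_j$ a.e.\ in $\Omega_T$. Suppose that $\xi_j^n\wto\xi_j$ in $L^{p_j}(\Omega_T)$ and $F_j^n:=c_j^n\Phi_j(\xi^n_j)\wto F_j$ in $L^{p_j'}(\Omega_T)$ for all $j$, and that
\[
\limsup_{n\to\infty}\IT F^n\cdot\xi^n\le\IT F\cdot\xi.
\]
Then $F_j=c_j\Phi_j(\xi_j)$ for all $j$.
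\end{lem}

\begin{proof}
If $\eta_j\in L^{p_j}(\Omega_T)$, then $c_j^n\Phi_j(\eta_j)\to c_j\Phi_j(\eta_j)$ strongly in $L^{p_j'}(\Omega_T)$. Since $\Phi_j$ is increasing,
\[
0\le\limsup_{n\to\infty}\sum_j\IT\big(F_j^n-c_j^n\Phi_j(\eta_j)\big)(\xi_j^n-\eta_j)\le\sum_j\IT\big(F_j-c_j\Phi_j(\eta_j)\big)(\xi_j-\eta_j).
\]
Take $\eta=\xi-\lambda\tilde\eta$ with $\tilde\eta$ arbitrary, divide by $\lambda>0$ and let $\lambda\to0$.
\end{proof}

\subsection{A chain rule in time}
Let $z,f\in L^1(\Omega_T)$ and $F_j\in L^{p_j'}(\Omega_T)$. For $R=f+\nabla\cdot F$ we set
\[
\langle R(t),\varphi\rangle:=\int_\Omega f(t)\varphi-F(t)\cdot\nabla\varphi.
\]
We call $t$ \emph{regular} if it is a Lebesgue point of $z:(0,T)\to L^1(\Omega)$. Almost every $t$ is regular. We write $\partial_tz\le R$ if
\begin{align}\label{two-times}
\int_\Omega\big(z(t)-z(s)\big)\varphi\le\int_s^t\langle R(\tau),\varphi\rangle\d\tau
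\end{align}
for all regular $s<t$ and all $0\le\varphi\in\Co(\Omega)$, and $\partial_tz=R$ if equality holds. These relations follow from their distributional versions, by testing with $\varphi$ times a trapezoidal function of time.

Relation \eqref{two-times} extends to all bounded $0\le\varphi\in\Wo$. Indeed, by mollification it holds for non-negative Lipschitz functions with compact support. It thus holds for $\min\{(\varphi_n)_+,\norm\varphi_\infty\}$, where $\varphi_n\in\Co(\Omega)$ tends to $\varphi$ in norm and a.e. These truncations converge to $\varphi$ boundedly a.e., and their derivatives converge weakly.

\begin{lem}\label{lem:chain}
Let $\beta:\R\to[0,\infty)$ be bounded, continuous and non-decreasing, and let $B'=\beta$. Let $0\le\psi\in C^\infty(\R^N)$ be such that $\psi\beta(z)\in X$. If $\partial_tz\le R$, then for all regular $s<t$,
\begin{align}\label{chain}
\int_\Omega\psi\big(B(z(t))-B(z(s))\big)\le\int_s^t\langle R(\tau),\psi\beta(z(\tau))\rangle\d\tau.
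\end{align}
If $\partial_tz=R$, then equality holds.
\end{lem}

\begin{proof}
Put $E(\tau)=\int_\Omega\psi B(z(\tau))$ and $\varphi=\psi\beta(z)$, and let $0<h<s$. For a.e.\ $\tau\in(s,t)$, the convexity of $B$ and \eqref{two-times} give
\[
E(\tau)-E(\tau-h)\le\int_\Omega\big(z(\tau)-z(\tau-h)\big)\varphi(\tau)\le\int_{\tau-h}^\tau\langle R(\sigma),\varphi(\tau)\rangle\d\sigma.
\]
Divide by $h$, integrate over $\tau\in(s,t)$ and let $h\to0$. The left-hand side tends to $E(t)-E(s)$, because $B$ is Lipschitz and $s,t$ are regular. On the right, the time averages of $f$ and $F_j$ converge in $L^1$ and $L^{p_j'}$ respectively. This proves \eqref{chain}. If $\partial_tz=R$, we obtain the opposite inequality by applying \eqref{chain} to $z(T-\cdot)$ and $-R(T-\cdot)$.
\end{proof}

\section{Existence of solutions}\label{sec:existence}

\subsection{Approximating solutions}
For $0<\eps<1$ set
\[
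g_\eps:=g+\eps,\qquad f_\eps:=\min\{f,1/\eps\},\qquad[s]_\eps:=\min\{\max\{s,\eps\},1/\eps\},
\]
and for $s>0$ define
\begin{align}\label{def:b}
b_j(s):=a_j(s)\,(m_js^{m_j-1})^{p_j-1}.
\end{align}
We work in the space
\[
W:=\{w\in X\,|\,w,\partial_tw\in L^2(\Omega_T)\},\qquad\norm w_W:=\norm w_2+\norm{\partial_tw}_2+\sum_j\norm{\partial_jw}_{p_j}.
\]
It is isomorphic to a closed subspace of a product of separable reflexive Lebesgue spaces, and it embeds into $C([0,T];L^2(\Omega))$.

\begin{lem}\label{lem:approx}
There is $u_\eps\in g_\eps+W$ such that, with $F_j^\eps:=b_j([u_\eps]_\eps)\Phi_j(\partial_ju_\eps)$,
\begin{align}\label{eq:approx}
\IT\eps\,\partial_tu_\eps\,\partial_t\varphi+\partial_tu_\eps\,\varphi+F^\eps\cdot\nabla\varphi+\int_\Omega\big(u_\eps(0)-u_0-\eps\big)\varphi(0)=\IT f_\eps\varphi
\end{align}
for all $\varphi\in W$.
\end{lem}

\begin{proof}
For $w,\varphi\in W$ put $F_j(w):=b_j([g_\eps+w]_\eps)\Phi_j(\partial_jg+\partial_jw)$ and
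\begin{align*}
\ell(w,\varphi)&:=\IT\eps\,\partial_tw\,\partial_t\varphi+\partial_tw\,\varphi+\int_\Omega w(0)\varphi(0),\\
\langle\mathcal Aw,\varphi\rangle&:=\ell(w,\varphi)+\IT F(w)\cdot\nabla\varphi.
\end{align*}
For $u_\eps=g_\eps+w$, equation \eqref{eq:approx} says that $\mathcal Aw$ equals a given element of $W'$. It therefore suffices to check the hypotheses of (A). In this proof the constants may depend on $\eps$.

The coefficients $b_j([\,\cdot\,]_\eps)$ lie between two positive constants, so $\mathcal A$ is bounded. It is coercive because, by Young's inequality,
\[
\IT F(w)\cdot\nabla w\ge c\sum_j\norm{\partial_jw}_{p_j}^{p_j}-C,
\]
while
\[
\ell(w,w)=\eps\norm{\partial_tw}_2^2+\tfrac12\norm{w(0)}_2^2+\tfrac12\norm{w(T)}_2^2\ge c\big(\norm w_2^2+\norm{\partial_tw}_2^2\big).
\]
Now assume \eqref{typeM}. Then $(w_n)$ is bounded in $W^{1,1}(\Omega_T)$. Along a subsequence, $w_n\to w$ a.e.\ by Rellich's theorem on balls, and $F_j(w_n)\wto F_j$ in $L^{p_j'}(\Omega_T)$. Hence $\langle\chi,\varphi\rangle=\ell(w,\varphi)+\IT F\cdot\nabla\varphi$. The non-negative quadratic form $\ell(w,w)$ is weakly lower semicontinuous, so \eqref{typeM} yields
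\[
\limsup_{n\to\infty}\IT F(w_n)\cdot\nabla(g+w_n)\le\IT F\cdot\nabla(g+w).
\]
By Lemma \ref{lem:minty}, $F=F(w)$, that is, $\chi=\mathcal Aw$.
\end{proof}

From now on, all constants are independent of $\eps$.

\subsection{Global boundedness}

\begin{lem}\label{lem:bounds}
There is a constant $L\ge1$ such that $\eps\le u_\eps\le L$ a.e.\ in $\Omega_T$.
\end{lem}

\begin{proof}
Write $u=u_\eps$ and $M:=1+\max\{\norm{u_0}_\infty,\norm g_\infty\}$. Let $\beta$ be a non-decreasing, piecewise $C^1$ Lipschitz function which vanishes on $[\eps,M]$, and let $B(s):=\int_\eps^s\beta\ge0$. Since $\beta(g_\eps)=0$, Lemma \ref{lem:X} (ii) shows that $\beta(u)\in W$. Given $\tau\in(0,T]$, we test \eqref{eq:approx} with $\zeta\beta(u)$, where
\[
\zeta(t):=\min\{1,e^{(\tau-t)/\eps}\},\qquad\text{so that}\quad\eps\zeta'+\zeta=\chi_{(0,\tau)}.
\]
The terms with time derivatives add up to
\[
\IT\eps\zeta\beta'(u)|\partial_tu|^2+(\eps\zeta'+\zeta)\,\partial_tB(u)\ge\int_\Omega B(u(\tau))-B(u(0)).
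\]
The initial term is at least $\int_\Omega B(u(0))$, because $B$ is convex and $B(u_0+\eps)=0$. As $F^\eps\cdot\nabla\beta(u)\ge0$, we conclude that
\begin{align}\label{est:basic}
\int_\Omega B(u(\tau))+\int_0^\tau\!\!\int_\Omega F^\eps\cdot\nabla\beta(u)\d t\le\IT f\beta(u)_+.
\end{align}
For $\beta(s)=\min\{s-\eps,0\}$ the right-hand side vanishes. Hence $u\ge\eps$.

For the upper bound let $\mu:=\min\{m,1\}$, $k\ge M$ and $h>0$, and take
\[
\beta(s):=\min\{(s_+^\mu-k)_+,h\},\qquad w:=\beta(u),\qquad E_k:=\{u^\mu>k\}.
\]
Where $\beta'(s)>0$ we have $1\le[s]_\eps\le s$, and so $\beta'(s)\le s^{\mu-1}\le\min\{1,[s]_\eps^{m_j-1}\}$. Consequently $B\ge\frac12\beta^2$ and $F_j^\eps\partial_jw\ge c|\partial_jw|^{p_j}$. Now \eqref{est:basic} and H\"older's inequality give
\[
\sup_\tau\int_\Omega w(\tau)^2+\sum_j\IT|\partial_jw|^{p_j}\le CJ,\qquad J:=h|E_k|^{1-\frac1r}.
\]
For a.e.\ time, H\"older's inequality and (B) show that $\int_\Omega w^{1+2/N}\le\norm w_2^{2/N}\prod_j\norm{\partial_jw}_1^{1/N}$. We integrate in time and use that $w=h$ on $E_{k+h}$ and $\nabla w=0$ a.e.\ outside $E_k$:
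\begin{align*}
h^{1+\frac2N}|E_{k+h}|&\le CJ^{\frac1N}\prod_j\Big(\iint_{E_k}|\partial_jw|\Big)^{\frac1N}\\
&\le CJ^{\frac1N}\prod_j\Big(J^{\frac1{p_j}}|E_k|^{1-\frac1{p_j}}\Big)^{\frac1N}=CJ^{\frac1N+\frac1{\bar p}}|E_k|^{1-\frac1{\bar p}}.
\end{align*}
In other words, $|E_{k+h}|\le Ch^{-\alpha}|E_k|^{1+\delta}$ with
\[
\alpha=1+\frac1N-\frac1{\bar p}>0,\qquad\delta=\frac1N\Big(1-\frac{1+N/\bar p}r\Big)>0.
\]
Since $|E_M|\le|\Omega_T|$, (C) gives $u^\mu\le M+d$ with $d$ independent of $\eps$.
\end{proof}

We assume from now on that $\eps<1/L$, so that $[u_\eps]_\eps=u_\eps$. In terms of $v_\eps:=u_\eps^m$, the chain rule gives
\begin{align}\label{flux-v}
F_j^\eps=c_j(u_\eps)\Phi_j(\partial_jv_\eps),\qquad c_j(s):=a_j(s)\big(\tfrac{m_j}ms^{m_j-m}\big)^{p_j-1}.
\end{align}
Because $m_j\ge m$, the coefficient $c_j$ is bounded and continuous in $s\in[0,L]$, with the convention $s^0=1$.

\subsection{Gradient estimate}

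\begin{lem}\label{lem:gradient}
The quantities $\sqrt\eps\,\norm{\partial_tu_\eps}_2$, $\norm{\partial_jv_\eps}_{p_j}$ and $\norm{F_j^\eps}_{p_j'}$ are bounded independently of $\eps$.
\end{lem}

\begin{proof}
Condition \eqref{cond:m} says that $(m_j-m)(p_j-1)<m$. Fix $\theta\in(0,1]$ such that
\[
e_j:=(m_j-m)(p_j-1)-m+\theta\le0\quad\text{for all }j.
\]
Write $u=u_\eps$ and $\gamma:=g_\eps^\theta$. By the second line of \eqref{cond:g}, $|\partial_t\gamma|\le C|\partial_tg|$ and $|\partial_j\gamma|\le C|\partial_jg|$. Since $u,g_\eps\ge\eps$, Lemma \ref{lem:X} (ii) shows that $\varphi:=u^\theta-\gamma\in W$. We insert $\varphi$ in \eqref{eq:approx}. The initial term and the source term are bounded, because $u$ and $\varphi$ are. So is
\[
\IT\partial_tu\,\varphi=\Big[\int_\Omega\frac{u^{1+\theta}}{1+\theta}-u\gamma\Big]_{t=0}^{t=T}+\IT u\,\partial_t\gamma.
\]
In the remaining terms we use $u\le L$, \eqref{flux-v} and Young's inequality:
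\begin{align*}
\partial_tu\,\partial_t\varphi&\ge\theta L^{\theta-1}|\partial_tu|^2-C|\partial_tu||\partial_tg|\ge c|\partial_tu|^2-C|\partial_tg|^2,\\
F_j^\eps\,\partial_j\varphi&\ge cu^{e_j}|\partial_jv_\eps|^{p_j}-C|\partial_jv_\eps|^{p_j-1}|\partial_jg|\ge c|\partial_jv_\eps|^{p_j}-C|\partial_jg|^{p_j}.
\end{align*}
This proves the first two bounds. The third follows from \eqref{flux-v}.
\end{proof}

\subsection{Compactness and boundary values}
With $\kappa:=\max\{m,1\}$ we have
\begin{align}\label{est:powers}
|s_1-s_2|^\kappa\le C|s_1^m-s_2^m|\qquad\text{for }s_1,s_2\in[0,L].
\end{align}
This follows from the superadditivity of $s^m$ if $m\ge1$, and from the mean value theorem if $m<1$.

\begin{lem}\label{lem:compact}
Along some sequence $\eps\to0$, the functions $u_\eps$ converge a.e.\ in $\Omega_T$.
\end{lem}

\begin{proof}
Let $z_\eps:=u_\eps-\eps\partial_tu_\eps$. By Lemma \ref{lem:gradient}, $\norm{z_\eps-u_\eps}_2\le C\sqrt\eps$, and by \eqref{eq:approx}, $\partial_tz_\eps=f_\eps+\nabla\cdot F^\eps$ in the sense of distributions. Let $Q=K\times(0,T)$ for a ball $K\Subset\Omega$, and let $\rho_\delta$ be a standard mollifier in $x$. For each small fixed $\delta$, the family $(\rho_\delta*z_\eps)_\eps$ is then bounded in $W^{1,1}(Q)$, and hence precompact in $L^1(Q)$. Moreover, \eqref{est:powers} and the bound for $\nabla v_\eps$ give
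\begin{align*}
\norm{u_\eps-\rho_\delta*z_\eps}_{L^1(Q)}&\le C\sup_{|y|\le\delta}\norm{v_\eps(\cdot+y,\cdot)-v_\eps}_{L^1(Q)}^{1/\kappa}+C\sqrt\eps\le C\delta^{1/\kappa}+C\sqrt\eps.
\end{align*}
Thus every sequence $(u_{\eps_n})$ with $\eps_n\to0$ is totally bounded in $L^1(Q)$. We cover $\Omega$ by countably many such balls and take a diagonal subsequence.
\end{proof}

Call the limit $u$, so that $0\le u\le L$, and put $v:=u^m$. By Lemma \ref{lem:gradient}, along a further subsequence,
\[
\partial_jv_\eps\wto\partial_jv\ \text{ in }L^{p_j}(\Omega_T),\qquad F_j^\eps\wto F_j\ \text{ in }L^{p_j'}(\Omega_T),\qquad\eps\partial_tu_\eps\to0\ \text{ in }L^2(\Omega_T).
\]
By Lemma \ref{lem:X} (ii), $v_\eps-g_\eps^m\in X$. Since $|\partial_jg_\eps^m|\le C|\partial_jg|$ by \eqref{cond:g}, Lemma \ref{lem:X} (i) gives the boundary condition
\begin{align}\label{boundary}
u^m-g^m\in X.
\end{align}
Let $\varphi$ be Lipschitz with compact support in $\Omega\times[0,T)$. Integrating $\partial_tu_\eps\,\varphi$ by parts in \eqref{eq:approx} and letting $\eps\to0$, we find
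\begin{align}\label{eq:limit}
\IT F\cdot\nabla\varphi-u\,\partial_t\varphi=\IT f\varphi+\int_\Omega u_0\varphi(0).
\end{align}
In particular, $\partial_tu=R:=f+\nabla\cdot F$. Let $\psi\in\Co(\Omega;[0,1])$ and $B(s):=s^{m+1}/(m+1)$. Lemma \ref{lem:chain} with $\beta(s)=\min\{s_+,L\}^m$ gives the energy identity
\begin{align}\label{energy}
\int_\Omega\psi\big(B(u(t))-B(u(s))\big)=\int_s^t\langle R(\tau),\psi v(\tau)\rangle\d\tau\qquad\text{for all regular }s,t.
\end{align}

\subsection{Time continuity and initial data}

\begin{lem}\label{lem:continuity}
The function $u$ has a representative in $C([0,T];L^{m+1}(\Omega))$, and $u(0)=u_0$.
\end{lem}

\begin{proof}
The function
\[
\omega(t):=1+\int_\Omega\Big(f(t)+\sum_j\big(|F_j(t)|^{p_j'}+|\partial_jv(t)|^{p_j}\big)\Big)
\]
is integrable on $(0,T)$. Since $v$ is bounded, Young's inequality gives
\[
|\langle R(\tau),\psi v(s)\rangle|\le C_\psi\big(\omega(\tau)+\omega(s)\big).
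\]
Given an interval $I\subset(0,T)$, choose a regular $s\in I$ with $v(s)\in W^{1,\mathbf p}(\Omega)$ and $|I|\,\omega(s)\le\int_I\omega$. From \eqref{energy} we subtract the equality \eqref{two-times} with $\varphi=\psi v(s)$. For every regular $t\in I$ this gives
\[
\int_\Omega\psi\int_{u(s)}^{u(t)}\big(\sigma^m-u(s)^m\big)\d\sigma=\int_s^t\big\langle R(\tau),\psi\,(v(\tau)-v(s))\big\rangle\d\tau\le C_\psi\int_I\omega.
\]
By \eqref{est:powers}, the inner integral on the left is at least $c|u(t)-u(s)|^{\kappa+1}$. The triangle inequality now yields
\[
\int_\Omega\psi\,|u(t_1)-u(t_2)|^{\kappa+1}\le C_\psi\int_I\omega\qquad\text{for all regular }t_1,t_2\in I.
\]
The right-hand side tends to zero uniformly as $|I|\to0$. Since $u$ is bounded and $|\Omega\cap\{\psi\ne1\}|$ can be made arbitrarily small, $u$ is uniformly continuous from the set of regular times into $L^{\kappa+1}(\Omega)\subset L^{m+1}(\Omega)$. It therefore extends continuously to $[0,T]$. Taking $\varphi=\psi(x)(1-t/h)_+$ in \eqref{eq:limit} and letting $h\to0$, we obtain $u(0)=u_0$.
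\end{proof}

\subsection{Identification of the flux}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
In view of \eqref{boundary}, \eqref{eq:limit} and Lemma \ref{lem:continuity}, it remains to show that $\partial_ju^{m_j}\in L^{p_j}(\Omega_T)$ and $F=F^u$. Let $\varphi=\zeta(t)\psi(x)$ with $0\le\zeta\in\Co(0,T)$. We test \eqref{eq:approx} with $\varphi v_\eps$ and discard the non-negative term $\eps\varphi\,\partial_tu_\eps\,\partial_tv_\eps$:
\[
\IT\varphi F^\eps\cdot\nabla v_\eps\le\IT\big(B(u_\eps)-\eps v_\eps\partial_tu_\eps\big)\partial_t\varphi+f_\eps v_\eps\varphi-v_\eps F^\eps\cdot\nabla\varphi.
\]
Since $u_\eps\to u$ boundedly a.e., every term on the right converges. Thus
\[
\limsup_{\eps\to0}\IT\varphi F^\eps\cdot\nabla v_\eps\le\IT B(u)\partial_t\varphi+fv\varphi-vF\cdot\nabla\varphi=\IT\varphi F\cdot\nabla v,
\]
where the equality is \eqref{energy}, differentiated in $t$ and tested with $\zeta$. By \eqref{flux-v}, Lemma \ref{lem:minty} applies with the coefficients $\varphi c_j(u_\eps)$. As $\zeta$ and $\psi$ are arbitrary, it gives $F_j=c_j(u)\Phi_j(\partial_jv)$.

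Finally, $u^{m_j}=v^{m_j/m}$ is a $C^1$ function of the bounded function $v\in Y$. Hence
\[
\partial_ju^{m_j}=\tfrac{m_j}mu^{m_j-m}\partial_jv\in L^{p_j}(\Omega_T),\qquad F_j=a_j(u)\Phi_j(\partial_ju^{m_j})=F_j^u.\qedhere
\]
\end{proof}

\section{Comparison principle}\label{sec:comparison}

Let $H_\delta(s):=\min\{s_+/\delta,1\}$ and $G_\delta(s):=\int_0^sH_\delta$.

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
All times in $(0,T)$ are regular for $u$ and $v$, and by continuity we may assume that $0<t_1<t_2<T$. Fix $0<k\le\eps_0$ and put
\[
\hat u:=\max\{u,k\},\qquad\hat v:=\max\{v,k/2\},\qquad\chi:=\chi_{\{u>k\}}.
\]
Since $m_j\ge1$, the functions $\hat u$ and $\hat v$ are Lipschitz functions of $u^{m_j}$ and $v^{m_j}$ respectively. Hence $\hat u,\hat v\in Y$. With $b_j$ as in \eqref{def:b}, we have
\[
\chi F_j^u=b_j(\hat u)\Phi_j(\partial_j\hat u),\qquad F_j^v=b_j(\hat v)\Phi_j(\partial_j\hat v)\ \text{ on }\{v>k/2\}.
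\]

We first apply Lemma \ref{lem:chain} to $u$, with $\beta=H_\delta(\cdot-k)$ and $0\le\psi\in\Co(\Omega)$. Discarding the term $\psi F^u\cdot\nabla\beta(u)\ge0$ and letting $\delta\to0$, we get $\partial_t\hat u\le\chi f_u+\nabla\cdot(\chi F^u)$. Therefore $z:=\hat u-v$ satisfies
\[
\partial_tz\le(\chi f_u-f_v)+\nabla\cdot(\chi F^u-F^v).
\]

For $\delta<k/2$ we have $H_\delta(z)=H_\delta(\hat u-\hat v)\in Y$ and
\[
0\le H_\delta(z)\le C_{k,\delta}(\hat u^m-\hat v^m)_+\le C_{k,\delta}\big((u^m-v^m)_++(\eps_0^m-v^m)_+\big).
\]
So $H_\delta(z)\in X$ by Lemma \ref{lem:X} (ii). Its gradient vanishes a.e.\ outside $D_\delta:=\{0<\hat u-\hat v<\delta\}$, and $v>k/2$ on $D_\delta$. The function $\log b_j$ is Lipschitz on $[k/2,\infty)$, uniformly in $(x,t)$. On $D_\delta$, the monotonicity of $\Phi_j$ thus gives
\[
(\chi F_j^u-F_j^v)\,\partial_j(\hat u-\hat v)\ge\Big(\frac{b_j(\hat u)}{b_j(\hat v)}-1\Big)F_j^v\,\partial_j(\hat u-\hat v)\ge-C_k\,\delta\,|F_j^v|\,|\partial_j(\hat u-\hat v)|.
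\]
Now Lemma \ref{lem:chain}, applied to $z$ with $\beta=H_\delta$ and $\psi\equiv1$, yields
\[
\Big[\int_\Omega G_\delta(z)\Big]_{t=t_1}^{t=t_2}\le\int_{t_1}^{t_2}\!\!\int_\Omega(\chi f_u-f_v)H_\delta(z)\d t+C_k\sum_j\iint_{D_\delta}|F_j^v|\,|\partial_j(\hat u-\hat v)|.
\]
As $\delta\to0$, the last term vanishes by dominated convergence, while $G_\delta(z)\to z_+$ and $H_\delta(z)\to\chi_{\{v<\hat u\}}$. We then let $k\to0$. Since $\chi\to\chi_{\{u>0\}}$ and $\chi_{\{v<\hat u\}}\to\chi_{\{v<u\}\cup\{u=v=0\}}$ pointwise, the stated inequality follows. Taking $t_1=0$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Let $u$ and $v$ be two solutions. Then $u^m,v^m\in Y$, and both $u^m-v^m$ and $g^m-v^m$ belong to $X$. Since $(\eps_0^m-v^m)_+\le|g^m-v^m|$, Lemma \ref{lem:X} (ii) shows that the boundary hypotheses of Theorem \ref{thm:comparison} hold. Hence $u\le v$, and by symmetry $u=v$.
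\end{proof}

\end{document}
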